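\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pa{\partial}
\def\ep{\epsilon}
\def\ul{\underline{u}}
\def\ol{\overline{u}}

\begin{document}

\title[Transition fronts of lattice KPP equations]{A short proof of the existence of transition fronts for lattice KPP equations in time heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Cao and Shen on lattice KPP equations with general time dependence. We first treat the positive entire solution and the spreading speed intervals. Next, we construct a transition front of every supercritical speed as a single monotone limit. Comparison with multiples of its own translates shows that the profile is Lipschitz continuous, and a linear barrier gives its decay. Finally, a second barrier bounds the ratio of neighboring values and yields the critical front. Neither the part metric nor the zero number is used.
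\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with front propagation in the lattice equation
\begin{equation}\label{main}
\dot u_i=u_{i+1}-2u_i+u_{i-1}+u_if(t,u_i),\qquad i\in\Z .
\end{equation}
Put $a(t)=f(t,0)$. For a bounded continuous function $g$ on $\R$, let
$$
\bar g_{\inf}=\liminf_{t-s\to\infty}\frac1{t-s}\int_s^tg,\qquad
\bar g_{\sup}=\limsup_{t-s\to\infty}\frac1{t-s}\int_s^tg .
$$
We call $\bar g_{\inf}$ the \emph{least mean} of $g$, and write $\bar g^+_{\inf}$, $\bar g^+_{\sup}$ for the same limits restricted to $s\ge0$. Our hypotheses are those of Cao and Shen \cite{CS}.

\medskip
\noindent{\bf (H0)} $f$ is locally H\"older in $t$, Lipschitz in $u$, and $C^1$ in $u\ge0$.

\smallskip
\noindent{\bf (H1)} Each $f(\cdot,u)$ is bounded, $\bar a_{\inf}>0$, $f_u<0$ for $u\ge0$, and there is $M_0>0$ with $f<0$ for $u\ge M_0$.

\smallskip
\noindent{\bf (H2)} For some $0<m<M$, we have $mu\le a(t)-f(t,u)\le Mu$ for all $u\ge0$.
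\medskip

The condition $f_u<0$ is understood in the form in which it is used in the proof of \cite[Proposition 2.3(2)]{CS}, namely
\begin{equation}\label{unif}
\sup\{f_u(t,u):t\in\R,\ u\in I\}<0\quad\text{for every compact } I\subset(0,\infty).
\end{equation}
Remark \ref{rem-unif} explains why some such uniformity is needed. We denote by $u(t;s,u^0)$ the solution of \eqref{main} that equals $u^0\in l^\infty(\Z)$ at time $s$.

The study of such equations goes back to Fisher \cite{Fi} and to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. For traveling waves and spreading speeds on homogeneous or periodic lattices, see \cite{CG,GH,We,ZHH}. In general media, traveling waves are replaced by transition fronts \cite{BH,Sh04}. Nadin and Rossi \cite{NR} constructed these for $u_t=u_{xx}+uf(t,u)$, and showed that the least mean determines the admissible speeds. Nonlocal dispersal is treated in \cite{DJ,LZ,SS,ZY}. For \eqref{main}, Shen \cite{Sh09} studied spreading in recurrent media, and the general case is due to Cao and Shen \cite{CS}. Uniqueness and stability of their fronts were established later in \cite{CS2}.

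The four theorems below are Theorems 1.1--1.4 of \cite{CS}. The main one is Theorem \ref{thm3}. Our contribution is a simpler proof, which takes no result from \cite{CS} or from the other papers cited.

We begin with the state that the fronts leave behind.

\begin{theorem}\label{thm1}
(1) Equation \eqref{main} has exactly one spatially homogeneous entire solution $u^+(t)$ with $\inf u^+>0$. If $u^0\in l^\infty(\Z)$ and $\inf_iu^0_i>0$, then
$\|u(s+t;s,u^0)-u^+(s+t)\|_\infty\to0$ as $t\to\infty$, uniformly in $s\in\R$.

(2) Let $S=\{0\}$ or $S=\R$, let $0\le u^0\in l^\infty(\Z)$, and let $0<c<c'$. If
\begin{equation}\label{persist}
\liminf_{t\to\infty}\ \inf_{s\in S,\,|i|\le c't}u_i(s+t;s,u^0)>0,
\end{equation}
then
\begin{equation}\label{inner}
\lim_{t\to\infty}\ \sup_{s\in S,\,|i|\le ct}|u_i(s+t;s,u^0)-u^+(s+t)|=0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem-unif}
We use \eqref{unif} only once, for the convergence in Theorem \ref{thm1}(1). All the other statements are therefore proved under the pointwise condition $f_u<0$, whenever the stable solution $u^+$ to which they refer exists.

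The pointwise condition alone does not provide such a solution. Let $g$ be $C^1$ and nonincreasing, equal to $1-u$ for $u\le\frac12$, to $0$ on $[1,3]$, and to $4-u$ for $u\ge5$. Then $f(t,u)=g(u)+e^{-t^2}(2-u)$ satisfies (H0)--(H2) in the pointwise sense. Every solution of $\dot y=yf(t,y)$ with $y(0)$ near $2$ stays in $[1,3]$ for all $t\in\R$, so uniqueness fails.
\end{remark}

Next we consider spreading. Let $l_0^\infty(\Z)$ be the set of nonzero, nonnegative, finitely supported sequences.

\begin{definition}[Spreading speed intervals]
Take $S=\{0\}$. Let $c_*$ be the supremum of those $c$ for which \eqref{inner} holds for all $u^0\in l_0^\infty(\Z)$. Let $c^*$ be the infimum of those $c$ for which
\begin{equation}\label{outer}
\lim_{t\to\infty}\ \sup_{s\in S,\,|i|\ge ct}u_i(s+t;s,u^0)=0
\end{equation}
for all $u^0\in l_0^\infty(\Z)$. The numbers $\tilde c_*$ and $\tilde c^*$ are defined in the same way with $S=\R$.
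\end{definition}

Set
$$
h(\mu)=e^\mu+e^{-\mu}-2,\qquad \Gamma(\alpha)=\inf_{\mu>0}\frac{h(\mu)+\alpha}{\mu},\qquad \tilde c_0^-=\Gamma(\bar a_{\inf}).
$$

\begin{theorem}\label{thm2}
(1) $\Gamma(\bar a^+_{\inf})\le c_*\le c^*\le\Gamma(\bar a^+_{\sup})$.

(2) $\Gamma(\bar a_{\inf})\le \tilde c_*\le \tilde c^*\le\Gamma(\bar a_{\sup})$.
\end{theorem}

We now turn to fronts.

\begin{definition}[Transition front]
A \emph{transition front} is an entire solution of \eqref{main} with $0<u_i(t)<u^+(t)$ which admits an \emph{interface location function} $J:\R\to\Z$. This means that, uniformly in $t\in\R$,
$$
\lim_{i\to-\infty}\big(u_{i+J(t)}(t)-u^+(t)\big)=0,\qquad\lim_{i\to\infty}u_{i+J(t)}(t)=0 .
$$
\end{definition}

Because $\inf u^+>0$, two interface location functions of the same front have bounded difference. For $\mu>0$ let
$$
c_\mu(t)=\frac{h(\mu)+a(t)}{\mu},\qquad \chi(\mu)=\frac{h(\mu)+\bar a_{\inf}}{\mu},
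$$
so that $\chi(\mu)$ is the least mean of $c_\mu$. The function $\mu^2\chi'(\mu)=\mu h'(\mu)-h(\mu)-\bar a_{\inf}$ increases strictly from $-\bar a_{\inf}$ to $\infty$. Hence there is a unique $\mu^*>0$ with
\begin{equation}\label{mustar}
\mu^*h'(\mu^*)-h(\mu^*)=\bar a_{\inf},
\end{equation}
and $\chi$ decreases strictly from $\infty$ to $\tilde c_0^-$ on $(0,\mu^*]$.

\begin{theorem}\label{thm3}
(1) Given $\gamma>\tilde c_0^-$, let $\mu\in(0,\mu^*)$ solve $\chi(\mu)=\gamma$. There is a Lipschitz continuous function $\phi:\R\times\R\to(0,\infty)$, nonincreasing in $x$, such that
$$
\lim_{x\to-\infty}\big(\phi(x,t)-u^+(t)\big)=0,\qquad\lim_{x\to\infty}e^{\mu x}\phi(x,t)=1
$$
uniformly in $t\in\R$, and $u_i^\mu(t)=\phi\big(i-\int_0^tc_\mu,t\big)$ is a transition front. If $f$ is $T$-periodic in $t$, or independent of $t$, then so is $\phi$.

(2) $\tilde c_*=\tilde c_0^-$.
\end{theorem}

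\begin{remark}
In \cite{CS} the profile is shown to be continuous. For this, a sub-solution is glued together from two pieces, two semicontinuous entire solutions are built from below and from above, and a quantitative contraction of the part metric shows that they coincide. Here we take only the limit from above. Since $f$ decreases in $u$, the equation preserves the inequalities
$$
v(x+y)\le v(x)\le e^{\mu y}v(x+y),\qquad y\ge0,
$$
and these give Lipschitz continuity at once. The lower bound comes from a linear estimate, so no nonlinear sub-solution has to be glued.

The ingredients have precedents. Bounds for $v(x)/v(x+y)$ and Lipschitz estimates for approximating solutions appear for nonlocal equations in \cite{DJ,LZ,SS,ZY}. Barriers formed from two exponentials are classical, and carry a time dependent coefficient in \cite{NR,CS}.
\end{remark}

\begin{theorem}\label{thm4}
There is a transition front $u^*$, nonincreasing in $i$, with an interface location function $J^*$ such that
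$$
\liminf_{t-s\to\infty}\frac{J^*(t)-J^*(s)}{t-s}=\tilde c_0^- .
$$
\end{theorem}

\begin{remark}
Critical fronts in heterogeneous media are usually obtained by counting intersections of solutions \cite{CS,Na,Sh04}. We use instead the pointwise inequality $u_{i+1}\le e^{-\lambda}u_i+Cu_i^p$ of Lemma \ref{steep}. It is related in spirit to the Lyapunov function of Bramson and Zeitouni \cite{BZ}, which also compares a ratio of shifted values with a power of the solution.
\end{remark}

Section 2 contains the comparison principle. Theorem \ref{thm1} is proved in Section 3, Theorem \ref{thm2} in Section 4, and Theorems \ref{thm3} and \ref{thm4} in Section 5. The proof of Theorem \ref{thm3}(1) does not depend on Section 4.

\section{Preliminary}

In this section we prove a comparison principle and solve one linear ODE. Let $A=\sup|a|$ and
$$
Hv(x)=v(x+1)-2v(x)+v(x-1),\qquad L=\pa_t-H-a(t).
$$
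We consider
\begin{equation}\label{cont}
\pa_tv=Hv+vf(t,v)
\end{equation}
for $x\in\Z$ or for $x\in\R$. In the second case, \eqref{cont} is a separate copy of \eqref{main} on each coset of $\Z$, so no regularity in $x$ is required. Sections 2 and 3 apply to both cases. Sub- and super-solutions are $C^1$ in $t$ and satisfy \eqref{cont} with $\le$ and $\ge$, respectively.

By (H2), a nonnegative solution satisfies
\begin{equation}\label{Lv}
-Mv^2\le Lv\le0 .
\end{equation}
Also, $\exp\big(\pm\mu x+\int_s^t(h(\mu)+a)\big)$ solves $Lz=0$ for every $\mu\ge0$.

\begin{lemma}\label{mp}
Let $w(x,t)$, $s\le t\le T$, be bounded above and $C^1$ in $t$, with $w(\cdot,s)\le0$. Suppose that, for some constant $C\ge0$, we have $\pa_tw\le Hw+Cw$ wherever $w>0$. Then $w\le0$. This applies in particular if $Lw\le0$ wherever $w>0$.
\end{lemma}

\begin{proof}
If $w\le g(t)$ with $g\ge0$ continuous, then $\pa_tw\le(2+C)g$ wherever $w>0$. Hence $w\le(2+C)\int_s^tg$. Starting from a constant $B$ and iterating, we get $w\le B(2+C)^n(t-s)^n/n!$ for all $n$.
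\end{proof}

\begin{proposition}[Comparison principle]\label{comp}
Let $u\ge0$ be a bounded sub-solution of \eqref{cont}, let $v\ge0$ be a super-solution, and let $z\ge0$ solve $Lz=0$. If $u\le v+z$ at time $s$, then $u\le v+z$ at all later times.
\end{proposition}

\begin{proof}
Where $w=u-v-z$ is positive we have $u>v$, and so
$$
uf(t,u)-vf(t,v)\le(u-v)f(t,v)\le a(t)(u-v).
$$
Thus $Lw\le0$ there, and Lemma \ref{mp} applies.
\end{proof}

A solution with bounded initial value $v_0\ge0$ stays nonnegative, by Lemma \ref{mp} applied to $-v$. It stays below $\max\{\sup v_0,M_0\}$ by comparison, and so it is global. We also use two standard facts.

First, a pointwise limit of uniformly bounded nonnegative solutions is a solution. This follows from dominated convergence in the time-integrated equation.

Second, suppose that an entire solution $u$ of \eqref{main} lies on one side of a spatially homogeneous entire solution $y$, and that $u_i(t)=y(t)$ for some $i$ and $t$. Then $\dot u_i(t)=\dot y(t)$, which forces $u_{i\pm1}(t)=y(t)$. By induction $u_j(t)=y(t)$ for all $j$. Consequently, in the definition of a transition front it is enough to check $0\le u\le u^+$ and the two limits.

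\begin{lemma}\label{ode}
If $\beta$ is bounded and continuous and $\bar\beta_{\inf}>0$, then $k'+\beta k=1$ has a solution $k_\beta$ on $\R$ that lies between two positive constants.
\end{lemma}

\begin{proof}
There are $\eta,C>0$ with $\eta(t-r)-C\le\int_r^t\beta\le C(t-r)$ for $r\le t$. Take $k_\beta(t)=\int_{-\infty}^te^{-\int_r^t\beta}\,dr$, which lies between $1/C$ and $e^C/\eta$.
\end{proof}

\section{Entire positive solutions}

In this section we prove Theorem \ref{thm1} and a local form of it that will be applied to fronts.

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
Let $y(t;s,y_0)$ be the solution of $\dot y=yf(t,y)$ with $y(s)=y_0>0$. For $\Lambda\ge M$, the function $1/(\Lambda k_a)$ solves $\dot y=y(a-\Lambda y)$, so it is a sub-solution. For large $\Lambda$ it is everywhere less than $y_0$. Hence $y(t;s,y_0)$, $t\ge s$, stays in a compact subinterval of $(0,\infty)$ that depends only on $y_0$.

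Since $y(t;s,M_0)\le M_0$, this solution decreases as $s\to-\infty$. Its limit $u^+(t)$ is a bounded entire solution with $\inf u^+>0$.

Let $\rho=\ln y(\cdot\,;s,y_0)-\ln u^+$. The mean value theorem gives $\dot\rho=\xi f_u(t,\xi)\rho$, with $\xi$ between $y$ and $u^+$. By \eqref{unif}, $\rho$ decays exponentially in $t-s$, uniformly in $s$. The asserted convergence follows, because $u(t;s,u^0)$ lies between $y(t;s,\inf u^0)$ and $y(t;s,\sup u^0)$.

Finally, let $y$ be any homogeneous entire solution with $\inf y>0$. Then $y\le A/m$, since otherwise $\dot y\le y(A-my)$ would force blow-up in backward time. Thus $y(t)$ lies between $y(t;s,\inf y)$ and $y(t;s,A/m)$. Letting $s\to-\infty$ gives $y=u^+$.
\end{proof}

From now on, $\ul=\inf u^+$ and $\ol=\sup u^+$.

\begin{lemma}\label{local}
Given $\ep,\delta,B>0$, there are $T,R>0$ with the following property, for all $s$ and $x_0$. If $v$ solves \eqref{cont}, $0\le v(\cdot,s)\le B$, and $v(x,s)\ge\delta$ for $|x-x_0|\le R$, then
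$$|v(x_0,s+T)-u^+(s+T)|\le\ep.$$
\end{lemma}

\begin{proof}
Choose $T$ so that $y(s+T;s,\delta)$ and $y(s+T;s,B)$ are within $\ep/2$ of $u^+(s+T)$ for every $s$. By Proposition \ref{comp}, $v\le y(t;s,B)$ and
$$
y(t;s,\delta)\le v(x,t)+2\delta e^{-R}\cosh(x-x_0)\,e^{\int_s^t(h(1)+a)},
$$
since both inequalities hold at $t=s$. Now choose $R$ with $2\delta e^{-R+(h(1)+A)T}\le\ep/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Let $2\delta$ be the lower limit in \eqref{persist}, and let $B=\max\{\|u^0\|_\infty,M_0\}$. Given $\ep$, take $T$ and $R$ from Lemma \ref{local}. For large $t$ we have $ct+R\le c'(t-T)$. The lemma then applies on $[s+t-T,s+t]$ at every site $|i|\le ct$.
\end{proof}

\begin{lemma}\label{behind}
Let $v\ge0$ be a bounded entire solution of \eqref{cont} with $v(x,t)\ge\delta>0$ for $x\le X(t)$. Assume that $\sup_t\,(X(t)-X(t-T))<\infty$ for every $T>0$. Then $v(x+X(t),t)-u^+(t)\to0$ as $x\to-\infty$, uniformly in $t$.
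\end{lemma}

\begin{proof}
Given $\ep$, take $T$ and $R$ from Lemma \ref{local}. If $-x$ is large, then $x+X(t)+R\le X(t-T)$ for all $t$. Apply that lemma on $[t-T,t]$ with $x_0=x+X(t)$.
\end{proof}

\section{Spreading speeds}

In this section we prove Theorem \ref{thm2}. The lower bounds come from iterating a linear estimate over time intervals of fixed length, an idea familiar from \cite{We} and from branching random walks.

\begin{proof}[Proof of Theorem \ref{thm2}]
The middle inequalities hold because $\ul>0$.

\emph{Upper bounds.} Let $u^0\in l_0^\infty(\Z)$ and $\mu>0$. Comparison with the two exponential solutions of $Lz=0$ gives
\begin{equation}\label{upper}
u_i(s+t;s,u^0)\le C\exp\Big(-\mu|i|+\int_s^{s+t}(h(\mu)+a)\Big),
\end{equation}
where $C$ depends only on $u^0$ and $\mu$. So \eqref{outer} holds with $S=\R$ if $c\mu>h(\mu)+\bar a_{\sup}$, and with $S=\{0\}$ if $c\mu>h(\mu)+\bar a^+_{\sup}$.

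\emph{Lower bounds.} In case (1), let $\alpha=\bar a^+_{\inf}$ and let $s$ range over $[0,\infty)$. In case (2), let $\alpha=\bar a_{\inf}$ and let $s$ range over $\R$. Fix $0<c<\Gamma(\alpha)$, so that
$$
\eta:=\min_{\mu\ge0}\big(h(\mu)+\alpha-c\mu\big)>0 .
$$
Let $\mathbf 1_j$ be the indicator of the site $j$. Expanding $e^{tH}$ in powers of the two shifts gives
$$
P_t(i):=(e^{tH}\mathbf 1_0)_i=e^{-2t}\sum_{k\ge0}\frac{t^k}{k!}\,\frac{t^{k+|i|}}{(k+|i|)!}.
$$
For $|i|\le cT$, define $\mu\ge0$ by $e^\mu-e^{-\mu}=|i|/T$. Keep only the term $k=\lfloor Te^{-\mu}\rfloor$, for which $k+|i|=\lfloor Te^\mu\rfloor$. As $\mu$ stays bounded, Stirling's formula gives, uniformly in $|i|\le cT$ as $T\to\infty$,
\begin{align*}
T^{-1}\ln P_T(i)&\ge-2+e^{-\mu}(1+\mu)+e^\mu(1-\mu)-o(1)\\
&=h(\mu)-\mu|i|/T-o(1)\ \ge\ \eta-\alpha-o(1).
\end{align*}
We may therefore fix $T$ such that $cT$ is an integer and $e^{\int_s^{s+T}a}P_T(i)\ge2$ for all $|i|\le cT$ and all $s$.

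Let $u(t)=u(t;s,\delta\mathbf 1_0)$. On $[s,s+T]$ we have $u\le\delta e^{AT}$, so $f(t,u_i)\ge a(t)-\ep$ with $\ep=M\delta e^{AT}$. By Lemma \ref{mp}, for all sufficiently small $\delta$,
$$
u_i(s+T)\ge\delta e^{-\ep T}e^{\int_s^{s+T}a}P_T(i)\ge\delta\qquad(|i|\le cT).
$$
Translation, comparison and induction give $u_i(s+nT)\ge\delta$ for $|i|\le ncT$. Since $u$ is bounded, $\dot u_i\ge-Cu_i$ with $C$ independent of $s$. Hence
$$
u_i(s+t)\ge\delta e^{-CT}\qquad\text{for }|i|\le c(t-T).
$$
Every $u^0\in l_0^\infty(\Z)$ lies above some $\delta\mathbf 1_j$, and $c<\Gamma(\alpha)$ was arbitrary. Thus \eqref{persist} holds for every $c'<\Gamma(\alpha)$. By Theorem \ref{thm1}(2), \eqref{inner} holds for every $c\in(0,\Gamma(\alpha))$.
\end{proof}

\section{Transition fronts}

In this section we prove Theorems \ref{thm3} and \ref{thm4}. Each proof uses one barrier, whose coefficient is chosen as follows. Let $1<p\le2$, and let $\beta$ be as in Lemma \ref{ode}. Then a large constant multiple $K$ of $k_\beta$ is bounded and satisfies
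\begin{equation}\label{K}
K\ul^{\,p-1}\ge1,\qquad K'+\beta K\ge3M\ol^{\,2-p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Put $X(t)=\int_0^tc_\mu$ and $E(x,t)=e^{-\mu(x-X(t))}$, so that $LE=0$. Let $v^s$ be the solution of \eqref{cont} on $\R\times[s,\infty)$ with
$$
v^s(x,s)=\min\{E(x,s),u^+(s)\}.
$$

\emph{Step 1: the limit.} Comparison with $E$ and with $u^+$ gives $0\le v^s\le\min\{E,u^+\}$. For $s'<s$ it follows that $v^{s'}\le v^s$ at time $s$, and hence at all later times. So $v^s$ decreases, as $s\to-\infty$, to an entire solution $v$. Define $\phi(x,t)=v(x+X(t),t)$.

\emph{Step 2: monotonicity and continuity.} For $y\ge0$ we have
\begin{equation}\label{ratio}
v^s(x+y,t)\le v^s(x,t)\le e^{\mu y}v^s(x+y,t).
\end{equation}
Indeed, this holds at $t=s$. The left side is a solution, and the right side is a super-solution because $f$ decreases in $u$. So Proposition \ref{comp} applies.

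Letting $s\to-\infty$, we obtain $0\le v(x,t)-v(x+y,t)\le\mu\ol\,y$. Moreover $\pa_tv$ is bounded, by \eqref{cont}, and $X'$ is bounded. Thus $\phi$ is Lipschitz continuous and nonincreasing in $x$.

\emph{Step 3: the limit at $+\infty$.} Let $p=\min\{2,\mu^*/\mu\}$. Then $L(E^p)=\beta E^p$, where
$$
\beta=(p-1)a+ph(\mu)-h(p\mu),\qquad\bar\beta_{\inf}=p\mu\big(\chi(\mu)-\chi(p\mu)\big)>0 .
$$
Take $K$ as in \eqref{K}, and let $w=E-KE^p-v^s$. Where $E\ge\ul$, we have $KE^p\ge E$. Where $E(x,s)<\ul$, we have $v^s(x,s)=E(x,s)$. Hence $w$ is bounded above and $w(\cdot,s)\le0$. By \eqref{Lv} and the bound $(v^s)^2\le\ol^{\,2-p}E^p$,
$$
Lw\le M(v^s)^2-(K'+\beta K)E^p\le0 .
$$
Lemma \ref{mp} gives $w\le0$. Letting $s\to-\infty$, we find
\begin{equation}\label{tail}
1-(\sup K)\,e^{-(p-1)\mu x}\le e^{\mu x}\phi(x,t)\le1 .
\end{equation}

\emph{Step 4: the limit at $-\infty$.} By \eqref{tail} and monotonicity, $\phi>0$ everywhere and $\inf_{x\le0,\,t\in\R}\phi(x,t)>0$. Since $X'$ is bounded, Lemma \ref{behind} shows that $\phi(x,t)-u^+(t)\to0$ as $x\to-\infty$, uniformly in $t$. Therefore $u_i^\mu(t)=v(i,t)$ is a transition front, with interface location function $\lfloor X(t)\rfloor$.

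If $f$ is $T$-periodic, then so is $u^+$, by uniqueness, and $X(t+T)=X(t)+X(T)$. Hence $v^{s+T}(x+X(T),t+T)=v^s(x,t)$, and so $\phi(x,t+T)=\phi(x,t)$. If $f$ is independent of $t$, this holds for every $T$.

\smallskip
(2) Theorem \ref{thm2} gives $\tilde c_*\ge\tilde c_0^-$. Let $c>\tilde c_0^-=\chi(\mu^*)$. Choose $s_n$ and $t_n\to\infty$ such that the mean of $a$ over $[s_n,s_n+t_n]$ tends to $\bar a_{\inf}$. By \eqref{upper} with $\mu=\mu^*$, we have $u_{\lfloor ct_n\rfloor}(s_n+t_n;s_n,u^0)\to0$ for $u^0\in l_0^\infty(\Z)$. Thus \eqref{inner} fails for $S=\R$, and $\tilde c_*\le\tilde c_0^-$.
\end{proof}

The critical front will be a limit of the fronts $u^\mu$ as $\mu\uparrow\mu^*$. The constants in \eqref{tail} are not uniform in this limit, so we need the following estimate.

\begin{lemma}\label{steep}
For each $\lambda\in(0,\mu^*)$ there are $p>1$ and $C>0$ such that, for all $\mu\in[\lambda,\mu^*)$, the front $u=u^\mu$ satisfies
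\begin{equation}\label{steepeq}
u_{i+1}(t)\le e^{-\lambda}u_i(t)+Cu_i(t)^p\qquad(i\in\Z,\ t\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_p(r)=r^p-1-p(r-1)$. For $p>1$, this function decreases on $(0,1]$ and increases on $[1,\infty)$. As $p\downarrow1$,
$$
\frac{\Phi_p(r)}{p-1}\to\Psi(r):=r\ln r-r+1 .
$$
Identity \eqref{mustar} says that $\Psi(e^{-\mu^*})+\Psi(e^{\mu^*})=\bar a_{\inf}$. Since $\Psi$ decreases strictly on $(0,1]$, we get $\Psi(e^{-\lambda})+\Psi(e^{\mu^*})<\bar a_{\inf}$. We can therefore fix $p\in(1,2]$ so that
$$
\beta=(p-1)a-\Phi_p(e^{-\lambda})-\Phi_p(e^{\mu^*})
$$
has positive least mean. Take $K$ as in \eqref{K}. Neither $p$ nor $K$ depends on $\mu$.

For the rest of the proof write $u_i(t)=v^s(i,t)$, with $v^s$ as in the preceding proof, and set
$$
w_i=u_{i+1}-e^{-\lambda}u_i-Ku_i^p .
$$
It suffices to show that $w\le0$, since we can then let $s\to-\infty$.

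Consider first the time $s$. If $u_i\ge\ul$, then $Ku_i^p\ge u_i\ge u_{i+1}$. Otherwise $u_i=E(i,s)$, and $u_{i+1}=e^{-\mu}u_i\le e^{-\lambda}u_i$. Thus $w(s)\le0$.

Now consider a point where $w_i>0$. Together with \eqref{ratio}, this inequality gives
$$
Ku_i^p<u_i,\qquad r_+:=\frac{u_{i+1}}{u_i}\in[e^{-\lambda},1],\qquad r_-:=\frac{u_{i-1}}{u_i}\in[1,e^{\mu^*}].
$$
By the equation and (H2),
$$
L(u^p)_i=u_i^p\big[pf(t,u_i)-a-\Phi_p(r_+)-\Phi_p(r_-)\big]\ge\beta u_i^p-2Mu_i^{p+1}.
$$
Using \eqref{Lv} for the first two terms of $w_i$, and then \eqref{K}, we conclude that
$$
Lw_i\le Mu_i^2+2MKu_i^{p+1}-(K'+\beta K)u_i^p\le3Mu_i^2-3M\ol^{\,2-p}u_i^p\le0 .
$$
Lemma \ref{mp} gives $w\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\mu_n\uparrow\mu^*$. Translate each $u^{\mu_n}$ by an integer so that $u_0^{\mu_n}(0)\ge\ul/2>u_1^{\mu_n}(0)$. These solutions and their time derivatives are uniformly bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to an entire solution $u^*$. It is nonincreasing in $i$, satisfies \eqref{steepeq} for every $\lambda\in(0,\mu^*)$, and
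$$
0\le u^*\le u^+,\qquad u_0^*(0)\ge\ul/2\ge u_1^*(0).
$$

Fix $\nu\in(0,\mu^*)$. By \eqref{steepeq} with some $\lambda\in(\nu,\mu^*)$, there is $\delta_\nu\in(0,\ul)$ such that
\begin{equation}\label{drop}
u_i^*(t)\le\delta_\nu\quad\Longrightarrow\quad u_{i+1}^*(t)\le e^{-\nu}u_i^*(t).
\end{equation}
The limits $\ell_\pm(t)=\lim_{i\to\pm\infty}u_i^*(t)$ are spatially homogeneous entire solutions. By \eqref{drop}, they take no value in $(0,\delta_\nu)$. Each of them is therefore either identically zero, or bounded below by $\delta_\nu$ and so equal to $u^+$. The normalization at $t=0$ forces $\ell_-=u^+$ and $\ell_+=0$.

Hence $J_\nu(t)=\max\{i:u_i^*(t)>\delta_\nu\}$ is well defined, and \eqref{drop} gives
\begin{equation}\label{decay}
u_i^*(t)\le\ol\,e^{-\nu(i-J_\nu(t)-1)}\qquad(i\in\Z,\ t\in\R).
\end{equation}
Use \eqref{decay} at time $s$ to compare $u^*$ with an exponential solution of $Lz=0$, and evaluate at time $t\ge s$ and site $J_\nu(t)$. This yields
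\begin{equation}\label{speed}
J_\nu(t)-J_\nu(s)\le\int_s^tc_\nu+1+\frac1\nu\ln\frac{\ol}{\delta_\nu}.
\end{equation}
By \eqref{speed}, Lemma \ref{behind} applies with $X=J_\nu$. In view of \eqref{decay}, $u^*$ is a transition front and $J_\nu$ is an interface location function for it.

Fix $\nu_0\in(0,\mu^*)$, and put $J^*=J_{\nu_0}$ and $\delta=\delta_{\nu_0}$. Each $J_\nu-J^*$ is bounded, so \eqref{speed} gives
$$
\liminf_{t-s\to\infty}\frac{J^*(t)-J^*(s)}{t-s}\le\inf_{0<\nu<\mu^*}\chi(\nu)=\tilde c_0^- .
$$
For the reverse inequality, let $0<c<\tilde c_0^-$. We have $u^*(s)\ge\delta\mathbf 1_{J^*(s)}$ and $\delta<\ul$. By Theorem \ref{thm2}(2) and comparison, $u^*_{J^*(s)+\lfloor ct\rfloor}(s+t)>\delta$ for all large $t$, uniformly in $s$. Thus $J^*(s+t)-J^*(s)\ge\lfloor ct\rfloor$ for such $t$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} H. Berestycki and F. Hamel, \emph{Generalized transition waves and their properties}, Comm. Pure Appl. Math. 65 (2012), 592--648.

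\bibitem{BZ} M. Bramson and O. Zeitouni, \emph{Tightness for a family of recursion equations}, Ann. Probab. 37 (2009), 615--653.

\bibitem{CS} F. Cao and W. Shen, \emph{Spreading speeds and transition fronts of lattice KPP equations in time heterogeneous media}, arXiv:1608.00651.

\bibitem{CS2} F. Cao and W. Shen, \emph{Stability and uniqueness of generalized traveling waves of lattice Fisher-KPP equations in heterogeneous media}, arXiv:1901.02599.

\bibitem{CG} X. Chen and J.-S. Guo, \emph{Existence and asymptotic stability of traveling waves of discrete quasilinear monostable equations}, J. Differential Equations 184 (2002), 549--569.

\bibitem{DJ} A. Ducrot and Z. Jin, \emph{Generalized travelling fronts for non-autonomous Fisher-KPP equations with nonlocal diffusion}, Ann. Mat. Pura Appl. 201 (2022), 1607--1638.

\bibitem{Fi} R. A. Fisher, \emph{The wave of advance of advantageous genes}, Ann. Eugenics 7 (1937), 355--369.

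\bibitem{GH} J.-S. Guo and F. Hamel, \emph{Front propagation for discrete periodic monostable equations}, Math. Ann. 335 (2006), 489--525.

\bibitem{KPP} A. Kolmogorov, I. Petrovsky and N. Piskunov, \emph{\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou A 1 (1937), 1--25.

\bibitem{LZ} T. S. Lim and A. Zlato\v s, \emph{Transition fronts for inhomogeneous Fisher-KPP reactions and non-local diffusion}, arXiv:1403.0166.

\bibitem{Na} G. Nadin, \emph{Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 841--873.

\bibitem{NR} G. Nadin and L. Rossi, \emph{Propagation phenomena for time heterogeneous KPP reaction-diffusion equations}, J. Math. Pures Appl. 98 (2012), 633--653.

\bibitem{Sh04} W. Shen, \emph{Traveling waves in diffusive random media}, J. Dynam. Differential Equations 16 (2004), 1011--1060.

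\bibitem{Sh09} W. Shen, \emph{Spreading and generalized propagating speeds of discrete KPP models in time varying environments}, Front. Math. China 4 (2009), 523--562.

\bibitem{SS} W. Shen and Z. Shen, \emph{Transition fronts in nonlocal Fisher-KPP equations in time heterogeneous media}, arXiv:1507.03710.

\bibitem{We} H. F. Weinberger, \emph{Long-time behavior of a class of biological models}, SIAM J. Math. Anal. 13 (1982), 353--396.

\bibitem{ZY} M. Zhao and R. Yuan, \emph{Existence and stability of random transition waves for nonautonomous Fisher-KPP equations with nonlocal diffusion}, arXiv:2305.19762.

\bibitem{ZHH} B. Zinner, G. Harris and W. Hudson, \emph{Traveling wavefronts for the discrete Fisher's equation}, J. Differential Equations 105 (1993), 46--62.

\end{thebibliography}

\end{document}
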